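\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Exact low-temperature current-voltage characteristics of a vortex in a disordered film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The motion of a driven vortex in a smooth Gaussian pinning potential of finite range is analyzed without a closure approximation, in any dimension $d\ge2$. We prove that at low temperature $T$ the mean velocity at force $f$ obeys $\ln v\simeq-\sigma^2/2T^2-\frac23(2Sf/T^3)^{1/2}$, with a controlled error. Here $\sigma^2$ is the variance of the potential and $S$ is the integral of its correlator along a line. The current-voltage (I-V) characteristics thus has a wide falling branch, which is absent in one dimension. It is caused by rare wells that sit on a plateau and are fed by a long ramp. Free flux flow is shown to set in only at forces of order $1/T$.
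\end{abstract}
\maketitle

A transport current in a type-II superconductor pushes the vortices across the sample, and the measured voltage is proportional to their mean velocity. The I-V characteristics is therefore the relation between force and velocity for an object that moves with friction through a frozen landscape of defects, while being shaken by thermal noise \cite{Blatter}.

At strong drive the defects can be treated by perturbation theory \cite{SH}. M\"ullers and Schmid \cite{MS} went further by deriving self-consistent equations for the disorder averaged motion, which they closed in a Hartree-type approximation. For a single vortex in a Gaussian potential they computed the pinning force at velocities above a temperature independent scale. They noted that this presupposes a drive strong enough for trapping to be negligible. How strong it must be, and what happens at weaker drive, remained open.

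In one dimension these questions are answered by the exact formula of Scheidl and of Le Doussal and Vinokur \cite{1D}. The relevant barriers have been found by the method of optimal fluctuations \cite{LV,VLM}, whose extension to higher dimensions is raised as a problem in \cite{VLM}. Horner has analyzed the limit of infinite dimension \cite{Horner}. In two dimensions the linear mobility follows from duality \cite{DDH}, and there are perturbative results at finite force \cite{Nov}. The rigorous work on such diffusions that we know of concerns bounded potentials, for which positivity of the velocity and the Einstein relation have been established \cite{Rig}. We know of no determination of the nonlinear characteristics at strong Gaussian disorder for $2\le d<\infty$.

In this context one should recall that a drive can also slow a particle down, by pressing it into dead ends. This is known for percolation clusters, hopping conduction and random conductances \cite{Dead}.

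We show here that a smooth Gaussian landscape produces a related effect, and we determine its size including the numerical coefficient. Instead of closing the hierarchy of correlation functions, we prove matching upper and lower bounds on the velocity. The use of spectral and electrical estimates is borrowed from the theory of biased random walks \cite{Szn}.

Let us consider the overdamped equation of motion in $d\ge2$ dimensions ($d=2$ for a film),
\begin{equation}\label{motion}
\dot r_t=fe-\nabla U(r_t)+\xi_t ,\qquad
\langle\xi^\alpha_t\xi^\beta_{t'}\rangle_T=2T\delta^{\alpha\beta}\delta(t-t') .
\end{equation}
The viscosity and $k_B$ are set to unity, $e$ is the first coordinate vector, and points are written as $y=(y_1,y_\perp)$. The potential is the convolution $U=q*\nu$ of spatial white noise $\nu$ with a kernel $q\ne0$. We take $q$ to be smooth, nonnegative, radially symmetric and nonincreasing, and to vanish for $|y|\ge1/2$, which fixes the unit of length. The correlator $\Gamma(|y-y'|)=\langle U(y)U(y')\rangle_U$ is then nonnegative and nonincreasing, and it vanishes beyond distance one. We put
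\begin{equation}
\sigma^2=\Gamma(0),\qquad S=2\int_0^1\Gamma(s)\,ds,\qquad
\phi_1=\sup_{s>0}\frac{\sigma^2-\Gamma(s)}{s}.
\end{equation}
Double brackets denote the average over disorder and thermal noise, and $X(t)=\av{e\cdot(r_t-r_0)}$ is the mean displacement. Let $v_-$ and $v_+$ be the lower and upper limits of $X(t)/t$ for $t\to\infty$ in the infinite medium. Our results hold for both, so we need not assume that the limit exists.

The main result is the following. There are positive constants $T_0,\phi_0,C$, depending only on $q$ and $d$, such that for $T\le T_0$ and $T^{1/3}\le f\le\phi_0/T$
\begin{equation}\label{main}
\left|\,\ln v_\pm+\frac{\sigma^2}{2T^2}+\frac{2h}{3T}\,\right|\le C\,\frac{\epsilon h}{T},
\qquad h=\Big(\frac{2Sf}{T}\Big)^{1/2},
\end{equation}
where
\begin{equation}
\epsilon=\epsilon_1+\epsilon_2,\qquad \epsilon_1=(fT)^{1/4},\qquad \epsilon_2=(T/f^3)^{1/4}.
\end{equation}
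The term $2h/3T$ is thus asymptotically exact throughout $T^{1/3}\ll f\ll1/T$. At fixed force it is of order $T^{-3/2}$, while the error is $O(T^{-5/4})$.

The second result concerns strong drive. If $f=\phi/T$ with fixed $\phi>\phi_1$, then for sufficiently small $T$
\begin{equation}\label{flow}
|f-v_\pm|\le C_\phi\sqrt{\ln(1/T)} .
\end{equation}

A heuristic picture may help in reading the proof. A well of depth $\sigma^2/T$ holds the vortex for a time $e^{\sigma^2/T^2}$. If it is sunk into a plateau of height $h$, its bottom is less low, and such a well is more frequent by a factor $e^{h/T}$. In equilibrium this gain is cancelled by the small probability of climbing the plateau. Under drive, however, the vortex can be carried up by a ramp of slope $f$ and length
\begin{equation}
\ell=h/f .
\end{equation}
A narrow ramp occurs with probability $\exp(-h^3/6Sf)$. The maximum of $h/T-h^3/6Sf$ is $2h/3T$, attained at the height given in (\ref{main}).

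We shall use three standard facts on Gaussian measures.

(a) If $\Psi$ is the supremum of centered, jointly Gaussian variables with variances at most $\Sigma^2$, then $\langle e^{\beta\Psi}\rangle\le\exp(\beta\langle\Psi\rangle+\beta^2\Sigma^2/2)$ for $\beta>0$ \cite{BLM}.

(b) Symmetric convex events satisfy $P({\cal A}\cap{\cal A}')\ge P({\cal A})P({\cal A}')$ \cite{Royen}.

(c) For a symmetric set ${\cal A}$ and $k\in L^2$, the Cameron-Martin formula and Jensen's inequality give $P(\nu-k\in{\cal A})\ge e^{-\|k\|^2/2}P(\nu\in{\cal A})$.

From now on $T$ is small and $T\le f\le T^{-2}$. The letters $C,c$ denote positive constants that depend only on $q$ and $d$. The symbols $O(1)$ and $o(t)$ refer to $t\to\infty$ at fixed $T$ and $f$.

We divide space into unit cells $Q$, and we write $Q^\rho$ for the closed cube obtained by enlarging $Q$ by $\rho$ on each side. By homogeneity we may take $r_0$ uniformly distributed in one cell $Q_0$. Let $\zeta_Q$ be the maximum of $|U|+|\nabla U|$ on $Q^2$. By (a) we have $P(\zeta_Q>s)\le Ce^{-cs^2}$. Hence $|U(y)|+|\nabla U(y)|\le Z(1+|y|)^{1/4}$, where $Z$ has finite moments of all orders. Inserting this into (\ref{motion}), we see that $\sup_{s\le t}|r_s|$ is at most of order $t^{4/3}$ in every moment. In particular, the mean number $N(t)$ of cells visited up to time $t$ is finite, and
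\begin{equation}\label{apriori}
\av{\,|U(r_t)|+|\nabla U(r_t)|+\ln(1+|r_t|)\,}=o(t).
\end{equation}

We begin with the lower bound on the velocity. It combines an estimate for the number of cells visited per unit distance with one for the time spent per visited cell. Both use the fact that the vortex has no information on places which it has not approached. Let $F_Q\ge0$ be the translates of one functional of the potential in $Q^\rho$, with $\rho\ge1$. Let $I_Q$ be the indicator of the event that the path has met $Q^{\rho+1}$ by time $t$. This event is decided by the potential outside $Q^{\rho+1}$, so it is independent of $F_Q$. Each visited cell accounts for at most $C\rho^d$ such events. Therefore
\begin{equation}\label{dec}
\sum_Q\av{F_QI_Q}\le C\rho^d\,\langle F\rangle_U\,N(t).
\end{equation}

In order to count the visited cells, we introduce the tilted potential $V=U-fy_1$ and the weight $\mu=e^{-V/T}$. The generator $L=T\Delta-\nabla V\cdot\nabla$ is symmetric in $L^2(\mu)$. Define
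\begin{equation}
D(y)=\int_0^\infty ds\,e^{[V(y+se)-V(y)]/T}.
\end{equation}
On each line parallel to $e$ we take $D/\mu$ as a new coordinate and apply Hardy's inequality $\int_0^\infty\psi'^2ds\ge\int_0^\infty\psi^2ds/4s^2$. For compactly supported $\psi$ this yields
\begin{equation}\label{hardy}
T\int\mu\,|\nabla\psi|^2\ge\frac T4\int\mu\,\frac{\psi^2}{D^2}.
\end{equation}

Let $K=C_1\sqrt{\ln(1/T)}$, and call $Q$ regular if $\zeta_{Q+je}\le K+fj/4$ for all integers $j\ge0$. By (\ref{dec}) with $\rho=j+2$, the mean number of visited cells that are not regular is at most
\[
C\sum_{j\ge0}(j+2)^de^{-c(K+fj/4)^2}N(t).
\]
Since $f\ge T$, we can fix $C_1$ so that this is at most $N(t)/2$. For regular $Q$ and $y\in Q^1$ one has $U(y+se)-U(y)\le2K\min(s,1)+fs/4$. Consequently $D(y)\le D_0$, where $D_0=(2T/f)e^{2K/T}$. If $f\ge8K$, we may take $D_0=2T/f$.

Let $w=T/4D_0^2$ on the union of the cubes $Q^1$ with regular $Q$, and $w=0$ elsewhere. According to (\ref{hardy}), $e^{t(L+w)}$ is a contraction in $L^2(\mu)$. We take its matrix element between $1_{Q_0}/\mu$ and $\mu^{-1/2}(1+|y|)^{-d}$. The Feynman-Kac formula gives
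\[
\Big\langle\exp\Big[\int_0^tw(r_s)\,ds+\frac{V(r_t)}{2T}\Big](1+|r_t|)^{-d}\Big\rangle_T
\le C\max_{Q_0}e^{V/2T},
\]
where the average includes $r_0$. We apply Jensen's inequality, average over the disorder and use (\ref{apriori}). The result is
\begin{equation}\label{diss}
\int_0^t\av{w(r_s)}\,ds\le\frac{f}{2T}X(t)+o(t).
\end{equation}
After first meeting a regular cell $Q$, the vortex stays in $Q^1$ for a time $t_0=c/(1+K+f)$ with probability at least $1/2$. The cubes $Q^1$ have bounded overlap. Hence the left side of (\ref{diss}), taken at time $t+1$, is at least $ct_0TD_0^{-2}N(t)$. Since $X(t+1)-X(t)=o(t)$ by (\ref{apriori}), we obtain
\begin{equation}\label{count}
N(t)\le{\cal N}X(t)+o(t),\qquad
{\cal N}=\begin{cases}T^{-C}e^{4K/T}&\text{in general},\\ T^{-C}&\text{if }f\ge8K.\end{cases}
\end{equation}

Next we turn to the time spent in a cell. A vortex starting at $y$ spends the mean total time $\mu(x)g(y,x)\,dx$ in the volume $dx$. The Green function $g$ is symmetric and solves $-\nabla\cdot(T\mu\nabla g(y,\cdot))=\delta_y$. We may suppose that it vanishes outside a large ball, because our bounds will not depend on the radius.

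Let $|p-y|\ge1$, and suppose that $|\nabla V|\le T/\delta$ within distance $2\delta\le1/2$ of $p$. Let $\gamma$ be a path from $p$ to infinity that consists of at most three segments and a ray. We claim that
\begin{equation}\label{res}
g(y,p)\le\frac{C\,{\cal R}}{T\delta^{d-1}},\qquad
{\cal R}=\sup_{|a|\le\delta}\int_{\gamma+a}e^{V/T}\,ds .
\end{equation}
Indeed, put $\lambda=g(y,p)$ and $\psi=\min(g(y,\cdot),\lambda)$. Testing the equation for $g$ with $\psi$ gives $T\int\mu|\nabla\psi|^2=\lambda$. Harnack's inequality \cite{GT} gives $\psi(p+a)\ge c\lambda$ for $|a|\le\delta$. As $\psi$ drops to zero along $\gamma+a$, the Schwarz inequality implies $c\lambda^2\le{\cal R}\int_{\gamma+a}\mu|\nabla\psi|^2ds$. We integrate over $a$ and note that the length of $\gamma$ within distance $\delta$ of any point is at most $8\delta$. This gives $c\lambda^2\delta^d\le\delta{\cal R}\lambda/T$, which is (\ref{res}).

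Now let $n=\lceil T^{-3}\rceil$, $x\in Q$ and $y\in\partial Q^{3n}$. Let $\zeta^*$ be the maximum of $|U|+|\nabla U|$ on $Q^{3n}$, and take $\delta=T/[4(1+f+\zeta^*)]$. We surround $x$ by the box
\[
B=x+[-s,R]\times[-R,R]^{d-1},\qquad 1\le s\le n,\quad R\in\{n,\dots,2n-1\}.
\]
By the maximum principle, $g(x,y)\le\max_{p\in\partial B}g(x,p)$. We join each $p\in\partial B$ to $x+Re$ within $\partial B$, and continue along the ray in direction $e$.

Let $M(s)$ be the positive part of the maximum of $U$ on the set $p_1=x_1-s$, $|p-x|_\infty\le2n$. Let $M'(R)$ be the positive part of its maximum on the surface $|p-x|_\infty=R$. On $\partial B$ we have $V-V(x)\le-U(x)+fs+M(s)+M'(R)$. Since we are free to choose the box, the relevant barrier is
\begin{equation}\label{H}
H(x)=-U(x)+\min_{s,R}\,[\,fs+M(s)+M'(R)\,].
\end{equation}
By (\ref{res}), the mean time spent in $Q$ after starting at $y$ is at most $F_Q+\sum_{j\ge n}F_{Q,j}$, where
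\begin{align}
F_Q&=T^{-C}(1+\zeta^*)^{d-1}\int_Qdx\,e^{H(x)/T},\label{F}\\
F_{Q,j}&=T^{-C}(1+\zeta^*)^{d-1}\,e^{[\zeta_Q+\zeta_{Q+je}-f(j-1)]/T}.\nonumber
\end{align}
The terms $F_{Q,j}$ come from the unit pieces of the ray. They depend only on the potential in $Q^{4j}$, and $\langle F_{Q,j}\rangle_U\le T^{-C}e^{C/T^2-f(j-1)/T}$. Because $f\ge T$ and $j\ge T^{-3}$, their total contribution in (\ref{dec}) is less than $e^{-1/T^2}N(t)$.

We now write $t$ as the sum of the times spent in the cells and apply the strong Markov property at the first visit to $Q^{3n}$. This leaves out the finitely many cells for which $Q^{3n}$ meets $Q_0$. For each of these, (\ref{hardy}) bounds the mean total time by $(4/T)(\int_{Q_0}D^2/\mu)^{1/2}(\int_QD^2\mu)^{1/2}$, which has finite moments. Thus (\ref{dec}) gives
\begin{equation}\label{time}
t\le O(1)+\big(T^{-C}\langle F\rangle_U+e^{-1/T^2}\big)N(t).
\end{equation}

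It remains to perform the disorder average, for which we assume $f\le1/T$. We bound the minimum in (\ref{H}) by a mean value. The weight is uniform in $R$, and in $s$ it is
\[
\omega(s)=\frac2\ell\Big(1-\frac{s-1}{\ell}\Big),\qquad 1\le s\le1+\ell\le n .
\]
One has $\int\omega=1$, $\int s\omega=1+\ell/3$ and $\int\omega^2=4/3\ell$. Therefore
\[
H\le f+\frac h3+\Psi,\qquad
\Psi=-U(x)+\int ds\,\omega(s)M(s)+\frac1n\sum_RM'(R).
\]
The quantity $\Psi$ is a supremum of centered Gaussian variables. They are obtained by selecting one point, or none, on each plane and on each surface, and their variances are estimated as follows.

All selected points are at distance at least one from $x$, so $U(x)$ is uncorrelated with the rest. Points on the planes $s$ and $s'$ have covariance at most $\Gamma(|s-s'|)$. The integral therefore has variance at most $\iint\omega(s)\omega(s')\Gamma(|s-s'|)\le S\int\omega^2$. Points on different surfaces are uncorrelated, and any point is correlated with at most two surfaces. Altogether
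\[
\Sigma^2=\sigma^2+\frac{4S}{3\ell}+\frac{5\sigma^2}{n}
\]
bounds the variances. Moreover, $\langle\Psi\rangle_U\le2\langle\zeta^*\rangle_U\le CK$.

We separate the prefactor in (\ref{F}) by H\"older's inequality with exponents $1+1/T$ and $1+T$. The prefactor contributes $T^{-C}$, and (a) gives
\[
\ln\langle F\rangle_U\le\frac{\sigma^2}{2T^2}+\frac{2S}{3\ell T^2}+\frac{h}{3T}+C\,\frac{K+f}{T}.
\]
The second term equals $h/3T$. Together with (\ref{count}) and (\ref{time}), this proves
\begin{equation}\label{lower}
\ln v_-\ge-\frac{\sigma^2}{2T^2}-\frac{2h}{3T}-C\,\frac{K+f}{T},\qquad T\le f\le1/T .
\end{equation}
For $f\ge T^{1/3}$ we have $K/h\le CKT^{1/3}$, $f/h\le C\epsilon_1^2$ and $\epsilon\ge T^{1/4}$. Hence $K+f\le C\epsilon h$, and (\ref{lower}) is one half of (\ref{main}).

The same estimates establish flux flow for $f=\phi/T$ with $\phi>\phi_1$. In this paragraph the constants may depend on $\phi$. We apply (\ref{res}) directly with $p=x$ and the ray starting at $x$. This replaces $e^{H(x)/T}$ in (\ref{F}) by $\int_0^nds\,e^{[V(x+se)-V(x)]/T}$. Choose $\alpha>1$ with $\alpha\phi_1\le\phi$. The $L^\alpha$ norm of the integrand with respect to the disorder is
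\[
\exp\big\{[\alpha(\sigma^2-\Gamma(s))-\phi s]/T^2\big\}\le1 .
\]
H\"older's inequality then gives $\langle F_Q\,\zeta_Q1_{\{\zeta_Q>K'\}}\rangle_U\le T^{-C}e^{-cK'^2}$ for any $K'$. Let $J(t)=\int_0^t\av{|\nabla U(r_s)|}\,ds$. Cells with $\zeta_Q\le K'$ contribute at most $K't$ to $J(t)$. For the others we repeat the derivation of (\ref{time}) with the weight $\zeta_Q$, and we use (\ref{count}) with ${\cal N}=T^{-C}$. If $K'$ is a sufficiently large multiple of $\sqrt{\ln(1/T)}$, we get
\[
J(t)\le K't+T^2X(t)+o(t).
\]
On the other hand, $|X(t)-ft|\le J(t)$ by (\ref{motion}). Thus $J(t)\le2K't+o(t)$, which proves (\ref{flow}).

We come now to the upper bound on the velocity, for $T^{1/3}\le f\le\phi_0/T$. We take $\phi_0\le\min(1,2S,\sigma^2/2)$, so that $\epsilon_1,\epsilon_2\le1\le\ell$. The first task is to show that the vortex has many opportunities to run into a trap, whatever route it takes.

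Divide space into blocks of side $10$ centered at the points $10z$, $z\in\mathbb Z^d$, with $Q_0=[0,1)^d$. Let $\tau_z$ be the first time at which the vortex comes within distance one of block $z$, in the maximum norm. Let ${\cal C}_z$ be the column formed by the blocks $z+je$, $j\ge1$. We call $z$ exposed if $\tau_z<\infty$ and $\tau_z\le\tau_{z+je}$ for all $j\ge1$. In that case the path up to time $\tau_z$ has not felt the noise $\nu$ in ${\cal C}_z$.

Let $U'$ be the potential generated by the noise outside ${\cal C}_z$. We call $z$ good if $|\nabla U'|+|\nabla^2U'|\le K_0$ within distance $3$ of the block. Finally, let $N^*(t)$ be the number of good exposed blocks with $\tau_z\le t$. We claim that, for a sufficiently large constant $K_0$,
\begin{equation}\label{chain}
X(t)\le20\av{N^*(t)}+C .
\end{equation}

For the proof, associate with each approached block $y$ a block $y^*$ which has the smallest $\tau$ among $y+je$, $j\ge0$. This block is exposed. Suppose that $e\cdot r_t\ge0$, and start from $y^*$ for the block $y$ containing $r_t$. If the current block $z$ has $\tau_z>0$, then at that time the vortex is in a neighboring block $y$ with $\tau_y<\tau_z$, and we pass to $y^*$. The times decrease strictly, so the procedure ends at $z=0$. Read forwards, it produces distinct exposed blocks $z_0=0,z_1,\dots,z_m$ with
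\[
z_{i+1}=z_i-j_ie+a_i,\qquad j_i\ge0,\qquad a_i\in\{-1,0,1\}^d .
\]
Since $e\cdot z_m\ge0$, we have $\sum j_i\le m$. Also $e\cdot r_t\le10m+5$.

There are at most $3^{dm}\binom{2m}{m}\le(4\cdot3^d)^m$ such chains. A block fails to be good with a probability $p_0\le Ce^{-cK_0^2}$, independently for blocks whose coordinates have the same parities. Thus half or more of the blocks of a given chain fail with probability at most $2^{m+1}p_0^{(m+1)/2^{d+1}}$. For large $K_0$, the sum over all chains of length $m$ is less than $2^{-m}$. Hence there is a random $m_0$ with $\langle m_0\rangle_U\le C$ such that every chain with $m\ge m_0$ has at least $m/2$ good blocks. This gives $e\cdot r_t\le20N^*(t)+10m_0+5$ and proves (\ref{chain}).

Let us construct the trap in the column ahead of a good exposed block. We use coordinates in which the column is $y_1\ge0$, $|y_\perp|_\infty\le5$. The function $\kappa(y_\perp)=\int q\,dy_1$ satisfies $\int\kappa^2=S$. We introduce a narrow and a wide transverse profile,
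\[
P_1=\kappa/S,\qquad P_2=1_{\{|y_\perp|\le4\}}\Big/\int q ,
\]
both of which obey $\int\kappa P_i=1$. Let $A(s)=\min(fs,h)$ for $0\le s\le\ell+8$, and $A=0$ otherwise. Let $\theta(s)$ rise linearly from $0$ to $1$ on $[\ell-\sqrt\ell,\ell]$ and be constant on either side. The noise configuration of the trap is
\begin{equation}\label{trap}
k(y)=A(y_1)\big\{[1-\theta(y_1)]P_1(y_\perp)+\theta(y_1)P_2(y_\perp)\big\}-\frac1T\,q(y-y_*),
\end{equation}
with $y_*=(\ell+4)e$. It is supported in the column. Its potential $u=q*k$ consists of a ramp, a plateau and a well, and
\begin{equation}\label{well}
u(y)=h-\Gamma(|y-y_*|)/T\qquad\text{for }|y-y_*|\le3 .
\end{equation}
Squaring (\ref{trap}), we find
\begin{equation}\label{cost}
\frac{\|k\|^2}{2}\le\frac{\sigma^2}{2T^2}-\frac hT+\frac{h^2\ell}{6S}+Ch^2\sqrt\ell
\le\frac{\sigma^2}{2T^2}-\frac{2h}{3T}+C\,\frac{\epsilon_1h}{T}.
\end{equation}

On the axis $y=se$ the transverse gradient of $u$ vanishes by symmetry. The first term of (\ref{trap}) contributes there the potential $q_1*A+(q_2-q_1)*(A\theta)$, where $q_i(s)=\int q(s,y_\perp)P_i(y_\perp)\,dy_\perp$ are probability densities on $[-\frac12,\frac12]$. Below $\ell+8$ we have $A'\le f$, and the total variation of $(A\theta)'$ is at most $4h/\sqrt\ell$. The well only adds a forward force for $s\le\ell+4$. Therefore the negative part $\Phi_-$ of the force $\Phi(s)=f-\partial_1u(se)$ satisfies
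\begin{equation}\label{uphill}
\int_2^{\ell+4}\Phi_-\,ds\le Ch/\sqrt\ell\le C\epsilon_1h .
\end{equation}
We also note that $|\nabla u|\le Cf$ for $y_1\le3$. Further, $|\nabla^2u|\le Ch$ outside the unit ball around $y_*$, and $|\nabla^2u|\le C/T$ inside it.

Let $\tilde U$ be the potential generated by the noise $\nu-k$ in the column, so that $U=U'+u+\tilde U$. We define the event ${\cal A}$ by two conditions:
\[
|\nabla\tilde U|+|\nabla^2\tilde U|\le K_1\ \text{ for }y_1\le\ell+8,\qquad
|\nabla\tilde U(se)|\le\epsilon_1\ \text{ for }s\in\frac{\epsilon_1}{K_1}\mathbb Z\cap[0,\ell+4].
\]
They imply $|\nabla\tilde U|\le2\epsilon_1$ along the axis up to $y_*$. For $k=0$ the conditions are symmetric and convex in $\nu$. The first involves at most $C\ell$ unit cubes, in each of which it holds with probability at least $1/2$ if the constant $K_1$ is large. The second involves at most $C\ell/\epsilon_1$ points, each with probability at least $c\epsilon_1^d$. By (b), their joint probability is at least $\exp(-C\ell/\epsilon_1^2)$, and $\ell/\epsilon_1^2=\epsilon_2^2h/T$. With (c) and (\ref{cost}) we conclude that
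\begin{equation}\label{PA}
\ln P({\cal A})\ge-\frac{\sigma^2}{2T^2}+\frac{2h}{3T}-C\,\frac{\epsilon h}{T}.
\end{equation}

The ramp is a ridge, from which the vortex can fall off sideways, and we have to show that this costs little. Let $\gamma_t$ be a reference path of duration $t_1$ that starts at the position of the vortex. Suppose that $|\dot\gamma_t+\nabla V(y)|\le\beta_t$ whenever $|y-\gamma_t|\le\delta$. A free Brownian particle stays within distance $\delta$ of its starting point with probability $p_B\ge c\exp(-CTt_1/\delta^2)$. By Girsanov's formula and the Schwarz inequality, the vortex stays within distance $\delta$ of $\gamma_t$ with probability $p\ge p_B^2\exp(-\int\beta_t^2dt/2T)$. Thus
\begin{equation}\label{tube}
\ln p\ge-C-C\int_0^{t_1}dt\,\Big(\frac{\beta_t^2}{T}+\frac{T}{\delta^2}\Big).
\end{equation}

We choose $\delta=(T/h)^{1/2}$. The reference path first runs straight from $r_{\tau_z}$ to the point $2e$, at speed $1+f$. On this piece $|\dot\gamma+\nabla V(\gamma)|\le C(1+f)$, because the block is good. The path then follows the axis to $y_*$, where $U'$ vanishes, at speed
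\[
\Phi_+(s)+b(s),\qquad b(s)=\Phi_-(s)+\epsilon_1+\epsilon_2h\,1_{\{s\ge\ell+1\}}.
\]
On this piece $|\dot\gamma+\nabla V(\gamma)|\le3b$ and $dt\le ds/b$. Using (\ref{uphill}) and $\epsilon_1\ell=\epsilon_2h$, we get
\[
\int|\dot\gamma+\nabla V(\gamma)|^2dt\le C(1+f)+9\int b\,ds\le C\epsilon h .
\]

Away from the reference path, $\beta_t$ has the additional term $\Lambda\delta$, where $\Lambda$ bounds $|\nabla^2U|$ in the tube. Up to $s=\ell+1$ we have $\Lambda=Ch$, and the time taken is at most $C\ell/\epsilon_1$. Afterwards $\Lambda=C/T$, and the time taken is at most $3/(\epsilon_2h)$. The remaining terms in (\ref{tube}) are therefore bounded by a multiple of
\[
\int dt\,\Big(\frac{\Lambda^2}{h}+h\Big)\le C\,\frac{h\ell}{\epsilon_1}+\frac{C}{\epsilon_2T^2h^2}\le C\,\frac{\epsilon_2h}{T}.
\]
Here we have used $T\ell=\sqrt{2S}\,\epsilon_1\epsilon_2$ and $Th^3=(2S)^{3/2}\epsilon_2^{-2}$. Consequently, on the event ${\cal A}$ the vortex arrives within distance $\delta$ of $y_*$ with a probability of at least
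\begin{equation}\label{p}
p_*=\exp(-C\epsilon h/T).
\end{equation}

Finally we estimate how long it stays. Put $\rho=|y-y_*|$. By (\ref{well}), the outward force for $\rho\le1$ is at most $-Y'(\rho)$, where $Y(\rho)=-\Gamma(\rho)/T-(K_1+f)\rho$. The increasing function
\[
\chi(\rho)=\frac1T\int_0^\rho d\rho'\,\rho'^{\,1-d}\int_0^{\rho'}ds\,s^{d-1}e^{[Y(\rho')-Y(s)]/T}
\]
thus obeys $L\chi\le1$ in the unit ball. By optional stopping, the probability of leaving the ball within a time $t_*$ is at most $[\chi(\delta)+t_*]/\chi(1)$. We choose $t_*=\chi(1)/4$. Restricting the integrals to $s\le T$ and $\rho'\ge1-T$ gives
\begin{equation}\label{tstar}
t_*\ge cT^d\exp\Big(\frac{\sigma^2}{T^2}-\frac{K_1+f}{T}\Big).
\end{equation}
On the other hand, $\chi(\delta)\le h^{-1}e^{C/(hT)}\le t_*$. Hence the vortex stays for the time $t_*$ with probability at least $1/2$.

The event ${\cal A}$ depends only on the noise in ${\cal C}_z$. It is therefore independent of the event that $z$ is good and exposed with $\tau_z\le t$. The unit balls around the wells belonging to different $z$ are disjoint, so the times spent in them add up to no more than the total time. It follows that
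\[
t+O(1)\ge\tfrac12\,t_*\,p_*\,P({\cal A})\,\av{N^*(t)} .
\]
In view of (\ref{chain}), this means $v_+\le40/[t_*p_*P({\cal A})]$. Inserting (\ref{PA}), (\ref{p}) and (\ref{tstar}), we arrive at
\[
\ln v_+\le-\frac{\sigma^2}{2T^2}-\frac{2h}{3T}+C\,\frac{\epsilon h}{T},
\]
which completes the proof of (\ref{main}).

Of particular interest is the sign of the force dependent term. For any two fixed forces $0<f<f'$, eq.~(\ref{main}) gives, as $T\to0$,
\begin{equation}
\ln\frac{v_\pm(f')}{v_\pm(f)}=-\frac{2\sqrt{2S}}{3}\,\frac{\sqrt{f'}-\sqrt f}{T^{3/2}}+O(T^{-5/4}).
\end{equation}
For independent vortices the voltage thus falls when the current is raised. This should be compared with the one-dimensional formula \cite{1D},
\[
\frac1v=\frac1T\int_0^\infty ds\,\exp\Big[\frac{\sigma^2-\Gamma(s)}{T^2}-\frac{fs}{T}\Big],
\]
according to which $v$ always increases with $f$. On a line the vortex must cross every barrier, and the drive helps it to do so. For $d\ge2$ it can pass around barriers, and the drive also serves to feed traps that would otherwise be out of reach. The leading term $-\sigma^2/2T^2$ agrees with the linear mobility in two dimensions \cite{DDH}.

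Our results also answer the question left open in \cite{MS}. For $f=\phi/T$ with small $\phi$, the velocity is still below $e^{-\sigma^2/2T^2}$, by (\ref{main}). For $\phi>\phi_1$ it is $f[1+o(1)]$, by (\ref{flow}). The drive needed to make trapping negligible at long times is therefore of order $1/T$, and no temperature independent criterion can ensure flux flow.

Note that the finite range of the correlator has been used in the proof. The numerical example of \cite{MS} corresponds to a Gaussian kernel $q$. It is covered once the kernel is cut off smoothly at an arbitrary finite distance, but we have not proved the result without a cutoff. We have not treated the interacting lattice or the interference steps. Also, the limit of long times is taken first, so that observations much shorter than $t_*$ need not show the asymptotic velocity.

In summary, we have determined the low-temperature I-V characteristics of a vortex in finite-range Gaussian disorder for all $d\ge2$ and $T^{1/3}\ll f\ll1/T$. The upper and lower bounds agree in the leading exponent and in the force dependent correction to it. The latter is negative and proportional to $\sqrt f$, and it depends on the disorder only through the line integral of the correlator. The resulting falling branch extends up to forces of order $1/T$, which is also the scale on which free flux flow is recovered.

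\end{document}
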